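\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Global wellposedness of the lowest Landau level equation for data of finite energy density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the cubic lowest Landau level equation on the plane has a unique global solution for every initial datum with finite energy per unit area. Bounded data, for which global existence was open even under a periodicity assumption in one direction \cite{GST}, give solutions whose supremum grows at most like $|t|^{5/2}$. As an application, every infinite-volume limit of the periodic Gibbs measures is invariant under the flow.
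\end{abstract}

\section{Introduction}

This paper is about the cubic lowest Landau level equation
\begin{equation}\label{eq:LLL}
\begin{split}
    iu_t &= \Pi(|u|^2u),\\
    u(0) &= u_0\in\cF,
\end{split}
\end{equation}
for data of infinite mass and infinite energy. Here $\cF$ consists of the functions $u(z)=e^{-|z|^2/2}f(z)$ on $\CC$ such that $f$ is entire and $u$ grows at most polynomially, and
\[
    \Pi h(z)=\int_\CC K(z,w)h(w)\,dw,\qquad K(z,w)=\frac1\pi e^{z\bar w-|z|^2/2-|w|^2/2},
\]
where $dw$ is Lebesgue measure. The equation describes a rapidly rotating Bose--Einstein condensate, whose vortices are the zeros of $u$ \cite{ABN,Nier}. In the bulk of the condensate the vortices form an Abrikosov lattice, for which $|u|$ is doubly periodic. A lattice with defects is neither periodic nor decaying, and a random state need not even be bounded. What one can ask of all such states is that their energy in a large disc be at most proportional to its area.

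The Cauchy problem in $\cF\cap L^2$ was solved by Nier \cite{Nier}. G\'erard, Germain and Thomann \cite{GGT} proved local wellposedness in $\cF\cap L^p$ for $1\le p\le\infty$, and global wellposedness for $2\le p\le4$, where the conserved energy $\int|u|^4$ is finite. Germain, Schwinte and Thomann \cite{GST} developed the theory for data that are periodic in one or two directions. They state global wellposedness for bounded data as an open problem already on a strip, that is, with periodicity in one direction \cite[Section 3]{GST}. We know of no deterministic wellposedness result for unbounded data, even for short times. For the cubic Schr\"odinger equation on the line, global solutions without decay were recently obtained in \cite{KWXZ,Klaus}. Those proofs rest on the Lax operator, and no such structure is known for \eqref{eq:LLL}.

We work in the spaces
\[
    X_\gamma=\{u\in\cF:\|u\|_{X_\gamma}<\infty\},\qquad
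    \|u\|_{X_\gamma}^4=\sup_{R\ge1}\frac1{R^\gamma}\int_{B_R}|u|^4\,dz,
\]
where $B_R=\{|z|<R\}$. The states of finite energy density form the space $X_2$. It contains all bounded elements of $\cF$, and also functions with peaks of height $|z|^{1/2}$. By the ergodic theorem, it contains almost every sample of a random element of $\cF$ whose modulus is stationary with finite fourth moment.

Our main result, Theorem \ref{thm:main}, is that \eqref{eq:LLL} defines a global flow on the whole of $X_2$. This flow preserves the mean densities of mass and energy, and
\[
    \|u(t)\|_{X_2}\lesssim\|u_0\|_{X_2}\big(1+|t|\,\|u_0\|_{X_2}^2\big)^4 .
\]
For bounded data the same estimate holds in $L^\infty$ with the exponent $5/2$. Global solutions also exist in $X_\gamma$ for $2<\gamma<9/4$, but we do not prove uniqueness for such data.

We start from the method of localized energies. It goes back to Lanford, Lebowitz and Lieb \cite{LLL} and to Fritz and Dobrushin \cite{FD} for infinite classical systems, and Dodson, Soffer and Spencer \cite{DSS} applied it to discrete and regularized Schr\"odinger equations with bounded data. For \eqref{eq:LLL} it says that energy travels with speed at most of order $|u|^2$. This is critical in two dimensions. A disc of radius $R$ with energy $AR^2$ may contain points where $|u|^2\sim A^{1/2}R$, so that energy could cross the disc in a time $A^{-1/2}$ which does not depend on $R$. For bounded data, where the estimate is available around every point, this still yields an exponential bound. In $X_2$ it only shows that $A$ at most doubles in a time of order $A^{-1/2}$, and these time steps are summable.

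To get past the critical exponent we use a second conservation law to lower the speed. Equation \eqref{eq:LLL} conserves the center of mass $\int z|u|^2$ \cite{GGT}. It is well known in the physics of dipole-conserving systems that this turns the continuity equation into an equation of second order in space \cite{GLN,ZSPK}. We use this principle in the form
\begin{equation}\label{eq:intromass}
    \Big|\frac{d}{dt}\int\phi|u|^2\,dz\Big|\lesssim\frac1{r^2}\int\phi|u|^4\,dz
\end{equation}
for weights $\phi$ of width $r$. Hence mass can accumulate only where the \emph{time average} of the energy is large. Unlike a supremum in time, a time average can be made small by choosing a circle well. We obtain a fixed circle of radius comparable to $R$ on which $|u|^2=O(R^{4/5})$ during the whole time interval. The energy that crosses this circle is then $O(R^{9/5})$, which is negligible compared with $R^2$.

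Section \ref{sec:bounded} shows that bounded solutions are global. Section \ref{sec:poly} contains the choice of the circle and the resulting polynomial bounds. In Section \ref{sec:density} we construct the flow on $X_2$, and in Section \ref{sec:gibbs} we treat Gibbs measures. We write $\jb z=(1+|z|^2)^{1/2}$, and $\partial,\bar\partial$ for the Wirtinger derivatives. Implicit constants depend at most on $\gamma$.

\section{Global bounded solutions}\label{sec:bounded}

We first recall some standard facts, see \cite{GGT,GST}. The kernel satisfies
\[
    K(z,w)=\overline{K(w,z)},\qquad |K(z,w)|=g(z-w),\qquad g(z)=\frac1\pi e^{-|z|^2/2},
\]
and $\int g=2$. The operator $\Pi$ maps measurable functions of polynomial growth into $\cF$, and it is the identity on $\cF$. By Jensen's inequality,
\begin{equation}\label{eq:mean}
    |u|^q\le2^{q-1}\,g*|u|^q\qquad(u\in\cF,\ 1\le q<\infty).
\end{equation}
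In particular $\cF\cap L^p\subset L^\infty$. Let $R_0\ge1$ and $2\le\gamma\le3$. Splitting the convolution into annuli of unit width gives
\begin{equation}\label{eq:pointwise}
    \int_{B_R}|u|^4\le AR^\gamma\ \text{ for all }R\ge R_0
    \quad\Longrightarrow\quad |u(z)|^4\lesssim A(R_0+|z|)^\gamma .
\end{equation}

A \emph{solution} on an interval $J\ni0$ is a continuous function $u$ on $J\times\CC$ which grows at most polynomially in $z$, uniformly on compact subsets of $J$, and satisfies
\begin{equation}\label{eq:integral}
    u(t)=u_0-i\int_0^t\Pi(|u|^2u)(t')\,dt'
\end{equation}
pointwise, with $u_0\in\cF$. Then $u(t)\in\cF$ for all $t$. By differentiating \eqref{eq:integral} and $u=\Pi u$, we see that $u_t$ and $\nabla u$ are continuous and of polynomial growth in the same sense. All weights below decay exponentially, so we may differentiate under the integral sign, use Fubini's theorem and integrate by parts.

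The set of solutions is invariant under the scaling $u\mapsto\lambda u(\lambda^2t,z)$, $\lambda>0$, under the magnetic translations
\[
    \tau_\alpha u(z)=e^{(\bar z\alpha-z\bar\alpha)/2}\,u(z+\alpha),\qquad\alpha\in\CC,
\]
and under $u\mapsto\overline{u(-t,\bar z)}$. Because of the last symmetry we give all proofs for $t\ge0$.

\begin{theorem}[{\cite[Section 3]{GGT}}]\label{thm:GGT}
    For $1\le p\le\infty$, the Cauchy problem \eqref{eq:LLL} is locally wellposed in $\cF\cap L^p$, with smooth dependence on the data. For $2\le p\le4$ it is globally wellposed.
\end{theorem}

We only need the local part. It is the Picard--Lindel\"of theorem for the cubic vector field $u\mapsto\Pi(|u|^2u)$, which obeys
\begin{equation}\label{eq:field}
    \|\Pi(u_1\bar u_2u_3)\|_{L^p}\le2\|u_1\|_{L^\infty}\|u_2\|_{L^\infty}\|u_3\|_{L^p}.
\end{equation}
By \eqref{eq:field} and Gronwall's lemma, a solution can be continued in $L^p$ as long as its $L^\infty$ norm stays bounded.

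The next lemma localizes the conservation of mass and energy.

\begin{lemma}\label{lem:flux}
    Let $u$ be a solution and $F=|u|^2u$. Let $\chi$ be real, measurable and $O(e^{-c|z|})$ for some $c>0$. Then
    \begin{align}
        \frac{d}{dt}\int\chi|u|^2&=2\imag\iint\big(\chi(z)-\chi(w)\big)\overline{F(z)}K(z,w)u(w)\,dw\,dz,\label{eq:massid}\\
        \frac{d}{dt}\int\chi|u|^4&=2\imag\iint\big(\chi(z)-\chi(w)\big)\overline{F(z)}K(z,w)F(w)\,dw\,dz.\label{eq:energyid}
    \end{align}
    Consequently, with $\omega_\chi(z)=\int|\chi(z)-\chi(w)|\,g(z-w)\,dw$,
    \begin{equation}\label{eq:flux}
        \Big|\frac{d}{dt}\int\chi|u|^q\Big|\le2\int\omega_\chi|u|^{q+2}\qquad(q=2,4).
    \end{equation}
\end{lemma}
\begin{proof}
    From $\partial_t|u|^2=-2\imag(u\,\overline{\Pi F})$ we get
    \[
        \frac{d}{dt}\int\chi|u|^2=-2\imag\iint\chi(w)\overline{F(z)}K(z,w)u(w)\,dw\,dz.
    \]
    If $\chi(w)$ is replaced by $\chi(z)$, the double integral becomes $\int\chi\bar F\,\Pi u=\int\chi|u|^4$, which is real. This proves \eqref{eq:massid}. Next, $\partial_t|u|^4=4\imag(\bar F\,\Pi F)$. The imaginary part of $\overline{F(z)}K(z,w)F(w)$ is antisymmetric in $(z,w)$, and \eqref{eq:energyid} follows. For \eqref{eq:flux} we use
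    \[
        |u(z)|^3|u(w)|\le\tfrac34|u(z)|^4+\tfrac14|u(w)|^4,\qquad
        |u(z)|^3|u(w)|^3\le\tfrac12|u(z)|^6+\tfrac12|u(w)|^6,
    \]
    together with the symmetry of $|\chi(z)-\chi(w)|\,g(z-w)$.
\end{proof}

For $a\in\CC$ and $r\ge1$ we define
\[
    \phi_{a,r}(z)=\exp\big(-\jb{(z-a)/r}\big).
\]
Uniformly in $a$ and $r$, the function $\phi=\phi_{a,r}$ satisfies $\int\phi\lesssim r^2$ and
\begin{equation}\label{eq:weights}
\begin{gathered}
    e^{-1-|z-a|/r}\le\phi(z)\le e^{-|z-a|/r},\qquad \phi(w)\le e^{|z-w|}\phi(z),\\
    r|\nabla\phi|+r^2|\nabla^2\phi|\lesssim\phi .
\end{gathered}
\end{equation}
Since $g(z-a)\lesssim\phi_{a,r}(z)$, inequality \eqref{eq:mean} gives
\begin{equation}\label{eq:center}
    |u(a)|^q\lesssim\int\phi_{a,r}|u|^q\qquad(u\in\cF,\ q=2,4).
\end{equation}

\begin{theorem}[Global wellposedness in $L^p$]\label{thm:Lp}
    The Cauchy problem \eqref{eq:LLL} is globally wellposed in $\cF\cap L^p$ for all $1\le p\le\infty$. For $4\le p\le\infty$ and $t\ge0$,
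    \begin{equation}\label{eq:Lp}
        \|u(t)\|_{L^p}\lesssim r(t)^{1/2}\|u_0\|_{L^p},\qquad r(t)=1+\int_0^t\|u(t')\|_{L^\infty}^2\,dt'.
    \end{equation}
\end{theorem}
\begin{proof}
    Fix $t$ in the interval of existence and put $r=r(t)$, $\phi=\phi_{a,r}$. By \eqref{eq:weights} we have $\omega_\phi\lesssim\phi/r$. So \eqref{eq:flux} shows that on $[0,t]$
    \[
        \frac{d}{dt'}\int\phi|u(t')|^4\lesssim\frac{\|u(t')\|_{L^\infty}^2}{r}\int\phi|u(t')|^4 .
    \]
    Gronwall's lemma and the choice of $r$ give $\int\phi|u(t)|^4\lesssim\int\phi|u_0|^4$. As $a$ is arbitrary, \eqref{eq:center} yields $|u(t)|^4\lesssim\phi_{0,r}*|u_0|^4$, and \eqref{eq:Lp} follows from Young's inequality in $L^{p/4}$. The case $p=\infty$ says that $r'(t)\lesssim\|u_0\|_{L^\infty}^2r(t)$. Therefore $r(t)$ and $\|u(t)\|_{L^\infty}$ grow at most exponentially, and the solution is global.
\end{proof}

If $\tau_\alpha u_0=u_0$, then $\tau_\alpha u(t)=u(t)$ by uniqueness. Thus Theorem \ref{thm:Lp} includes the problem on the strip posed in \cite{GST}. Its proof uses that the initial energy is controlled around every point, which is not the case in $X_2$.

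\section{Polynomial bounds}\label{sec:poly}

We now replace the exponential bound by a polynomial one. More importantly, we prove an estimate which does not involve $\|u_0\|_{L^\infty}$.

\begin{theorem}\label{thm:poly}
    Let $u_0\in\cF\cap L^\infty$, and let $u$ be the solution from Theorem \ref{thm:Lp}. Then for all $t\in\R$
    \begin{equation}\label{eq:polyinfty}
        \|u(t)\|_{L^\infty}\lesssim\|u_0\|_{L^\infty}\big(1+|t|\,\|u_0\|_{L^\infty}^2\big)^{5/2},
    \end{equation}
    and for $2\le\gamma<9/4$
    \begin{equation}\label{eq:polyX}
        \|u(t)\|_{X_\gamma}\lesssim\|u_0\|_{X_\gamma}\big(1+|t|\,\|u_0\|_{X_\gamma}^2\big)^{\frac{2\gamma}{9-4\gamma}}.
    \end{equation}
\end{theorem}

The proof needs two lemmas, both valid for arbitrary solutions, bounded or not. The first is \eqref{eq:intromass}. It gains a factor $1/r$ over \eqref{eq:flux}, because the first order term in the Taylor expansion of the weight does not contribute to \eqref{eq:massid}.

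\begin{lemma}\label{lem:mass}
    Let $u$ be a solution, $a\in\CC$ and $r\ge1$. Then
    \[
        \Big|\frac{d}{dt}\int\phi_{a,r}|u|^2\Big|\lesssim\frac1{r^2}\int\phi_{a,r}|u|^4 .
    \]
\end{lemma}
\begin{proof}
    Write $\phi=\phi_{a,r}$. By Taylor's formula and \eqref{eq:weights},
    \begin{gather*}
        \phi(w)-\phi(z)=\partial\phi(z)(w-z)+\bar\partial\phi(z)(\bar w-\bar z)+S(z,w),\\
        |S(z,w)|\lesssim r^{-2}|z-w|^2e^{|z-w|}\phi(z).
    \end{gather*}
    We insert this into \eqref{eq:massid}. The function $w\mapsto wu(w)$ belongs to $\cF$, so
    \[
        \int K(z,w)(w-z)u(w)\,dw=0,
    \]
    and the first term drops out. For the second term we differentiate $u=\Pi u$. Since $\partial_zK=(\bar w-\bar z/2)K$, this gives
    \[
        \int K(z,w)(\bar w-\bar z)u(w)\,dw=\partial u(z)-\frac{\bar z}2u(z).
    \]
    Elements of $\cF$ satisfy $\partial\bar u=-\frac{\bar z}2\bar u$, and hence $\bar u\,(\partial u-\frac{\bar z}2u)=\partial|u|^2$. It follows that
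    \[
        \int\bar\partial\phi\;\bar F\,\Big(\partial u-\frac{\bar z}2u\Big)\,dz
        =\frac12\int\bar\partial\phi\;\partial|u|^4\,dz=-\frac18\int\Delta\phi\,|u|^4\,dz .
    \]
    This is real, so the second term drops out as well. We are left with
    \[
        \Big|\frac{d}{dt}\int\phi|u|^2\Big|\lesssim\frac1{r^2}\iint|z-w|^2e^{|z-w|}g(z-w)\,\phi(z)\big(|u(z)|^4+|u(w)|^4\big)\,dw\,dz .
    \]
    In the part containing $|u(w)|^4$ we use $\phi(z)\le e^{|z-w|}\phi(w)$. The claim follows because $|z|^2e^{2|z|}g(z)$ is integrable.
\end{proof}

The second lemma produces circles across which little mass and energy can pass.

\begin{lemma}\label{lem:circle}
    Let $u$ be a solution on $[0,T]$, $T>0$. Let $2\le\gamma\le3$, $A>0$, $R\ge1$, and assume that
    \begin{equation}\label{eq:hyp}
        \int_{B_{R'}}|u(t)|^4\le A(R')^\gamma\qquad\text{for all }R'\ge R,\ t\in[0,T].
    \end{equation}
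    Let $I\subset[R,2R]$ be an interval of length $|I|>0$, put $m=AR^\gamma/|I|$, and let $1\le r\le R$. Then there is $s\in I$ such that for all $t\in[0,T]$
    \begin{align}
        \Big|\int_{B_s}\big(|u(t)|^2-|u_0|^2\big)\Big|&\lesssim Tm,\label{eq:circlemass}\\
        \Big|\int_{B_s}\big(|u(t)|^4-|u_0|^4\big)\Big|&\lesssim Tm\,\Theta,\label{eq:circleenergy}
    \end{align}
    where, allowing $\|u_0\|_{L^\infty}=\infty$,
    \[
        \Theta=\min\big\{r^{3/2}m^{1/2},\,r^2\|u_0\|_{L^\infty}^2\big\}+\frac{Tm}r .
    \]
\end{lemma}
\begin{proof}
    We first choose the circle. Set
    \[
        h(z)=|u_0(z)|^4+\frac1T\int_0^T|u(t,z)|^4\,dt,\qquad d_s(z)=\big||z|-s\big| .
    \]
    For $0<\ell\le R$ we have $\int_I\ell^{-1}e^{-d_s(z)/\ell}\,ds\le2e^{-(|z|-2R)_+/R}$. Moreover, by \eqref{eq:hyp},
    \[
        \int e^{-(|z|-2R)_+/R}\,h(z)\,dz\le\sum_{k\ge0}e^{-k}\,2A\big((k+3)R\big)^\gamma\lesssim AR^\gamma .
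    \]
    We apply this with $\ell=1$ and $\ell=r$ and average over $I$. This gives $s\in I$ with
    \begin{equation}\label{eq:good}
        \int e^{-d_s}h+\frac1r\int e^{-d_s/r}h\lesssim m .
    \end{equation}

    Next we bound $|u|^2$ near this circle, uniformly in time. Let $a\in\CC$ and $\phi=\phi_{a,r}$. Since $|z-a|\ge d_s(z)-d_s(a)$ and $r\ge1$, we have $\phi(z)\le e^{d_s(a)}e^{-d_s(z)/r}$. By \eqref{eq:good},
    \[
        \int\phi h\lesssim e^{d_s(a)}rm .
    \]
    The initial mass $\int\phi|u_0|^2$ is at most $(\int\phi)^{1/2}(\int\phi h)^{1/2}$, and it is also at most $\|u_0\|_{L^\infty}^2\int\phi$. Therefore \eqref{eq:center} and Lemma \ref{lem:mass} give, for all $t\in[0,T]$,
    \begin{equation}\label{eq:density}
        |u(t,a)|^2\lesssim\int\phi|u(t)|^2\lesssim\int\phi|u_0|^2+\frac T{r^2}\int\phi h\lesssim e^{d_s(a)}\Theta .
    \end{equation}

    Finally, let $\chi$ be the indicator function of $B_s$. If $\chi(z)\ne\chi(w)$, then $|z-w|\ge d_s(z)$. Thus $\omega_\chi\le2e^{-d_s^2/2}\lesssim e^{-2d_s}$. By \eqref{eq:flux} and \eqref{eq:good}, the left-hand side of \eqref{eq:circlemass} is at most a constant times
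    \[
        \int_0^T\!\!\int e^{-2d_s}|u|^4\,dz\,dt\le T\int e^{-d_s}h\lesssim Tm .
    \]
    Using also \eqref{eq:density}, we bound the left-hand side of \eqref{eq:circleenergy} by a constant times
    \[
        \int_0^T\!\!\int e^{-2d_s}|u|^6\,dz\,dt\lesssim\Theta\int_0^T\!\!\int e^{-d_s}|u|^4\,dz\,dt\lesssim Tm\,\Theta .\qedhere
    \]
\end{proof}

When no $L^\infty$ bound on the data is used, we balance the two terms of $\Theta$ by taking
\begin{equation}\label{eq:choice}
    r=(1+T^2m)^{1/5},\qquad\text{so that}\qquad
    Tm\,\Theta\le m\Big((T^2m)^{1/2}r^{3/2}+\frac{T^2m}r\Big)\le2mr^4 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
    We may assume $u_0\ne0$. Fix $T>0$. We begin with \eqref{eq:polyX}, and put
    \[
        A_0=\|u_0\|_{X_\gamma}^4,\qquad R_0=C_0(1+T^2A_0)^{\frac4{9-4\gamma}},
    \]
    with a large constant $C_0=C_0(\gamma)\ge1$. Consider
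    \[
        A(t)=\sup_{0\le t'\le t}\ \sup_{R\ge R_0}\ R^{-\gamma}\int_{B_R}|u(t')|^4 .
    \]
    Then $A(0)\le A_0$. The function $A$ is continuous on $[0,T]$, because $\partial_t|u|^4$ is bounded on $[0,T]\times\CC$ and $\gamma\ge2$.

    Suppose that $A(T')\le8A_0$ for some $T'\in(0,T]$, and let $R\ge R_0$. Set $I=[R,2R]$, $m=8A_0R^{\gamma-1}$ and $r=(1+T^2m)^{1/5}$. Since $\gamma<9/4$,
    \[
        \frac{r^4}R\le\big(8(1+T^2A_0)R^{\gamma-9/4}\big)^{4/5}\le\big(8C_0^{\gamma-9/4}\big)^{4/5},
    \]
    which is as small as we like if $C_0$ is large. In particular $r\le R$, and Lemma \ref{lem:circle} applies on $[0,T']$ with $A=8A_0$. For fixed $r$ its bounds increase with the length of the time interval. So \eqref{eq:circleenergy} and \eqref{eq:choice} give, for $t\le T'$,
    \begin{equation}\label{eq:bootstrap}
    \begin{split}
        \int_{B_R}|u(t)|^4\le\int_{B_s}|u(t)|^4&\le\int_{B_{2R}}|u_0|^4+Cmr^4\\
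        &\le\Big(2^\gamma+8C\frac{r^4}R\Big)A_0R^\gamma\le6A_0R^\gamma .
    \end{split}
    \end{equation}
    In the last step we used $2^\gamma<5$ and fixed $C_0$. Thus $A(T')\le8A_0$ implies $A(T')\le6A_0$, and by continuity $A(T)\le6A_0$. Discs of radius less than $R_0$ are contained in $B_{R_0}$. Hence $\|u(T)\|_{X_\gamma}^4\le6A_0R_0^\gamma$, which proves \eqref{eq:polyX}.

    For \eqref{eq:polyinfty} we rescale so that $\|u_0\|_{L^\infty}=1$. We repeat the argument with
    \[
        \gamma=2,\qquad A_0=\pi,\qquad R_0=C_0(1+T)^5,\qquad m=8\pi R,\qquad r=(1+Tm)^{1/3}.
    \]
    The second entry of the minimum in $\Theta$ gives, for $R\ge R_0$,
    \[
        Tm\,\Theta\le2r^5\lesssim(1+T)^{5/3}R^{5/3}\le C_0^{-1/3}R^2 .
    \]
    For large $C_0$ we again have $r\le R$ and the final bound of \eqref{eq:bootstrap}, so that $A(T)\le6\pi$. By \eqref{eq:pointwise}, $|u(T,0)|^4\lesssim R_0^2\lesssim(1+T)^{10}$. Applying this to $\tau_\alpha u$ for all $\alpha\in\CC$ gives \eqref{eq:polyinfty}.
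\end{proof}

Inserting \eqref{eq:polyinfty} into \eqref{eq:Lp} shows that the $L^p$ norms, $4<p<\infty$, grow at most like $|t|^3$. We do not claim that any of these exponents is optimal.

\section{Global solutions of finite energy density}\label{sec:density}

We come to the main theorem. For $u\in X_2$ and $q=2,4$, the upper and lower mean densities of mass and energy are
\[
    \overline D_q(u)=\limsup_{R\to\infty}\frac1{\pi R^2}\int_{B_R}|u|^q,\qquad
    \underline D_q(u)=\liminf_{R\to\infty}\frac1{\pi R^2}\int_{B_R}|u|^q .
\]
We call $u$ an \emph{$X_\gamma$-solution} if it is a solution and $\|u(t)\|_{X_\gamma}$ is bounded on compact time intervals.

\begin{theorem}\label{thm:main}
    Let $2\le\gamma<9/4$ and $u_0\in X_\gamma$. Then \eqref{eq:LLL} has an $X_\gamma$-solution $u$ on $\R$ which satisfies \eqref{eq:polyX}. In the case $\gamma=2$ the following hold in addition.
    \begin{enumerate}[label=(\roman*)]
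        \item The solution is unique. More precisely, if $2\le\gamma'<9/4$, then every $X_{\gamma'}$-solution with datum $u_0$ coincides with $u$ on its interval of existence.
        \item The maps $\Phi_t\colon u_0\mapsto u(t)$ form a one-parameter group on $X_2$. If $(u_{0,n})$ is bounded in $X_2$ and converges to $u_0$ locally uniformly, then $\Phi_tu_{0,n}(z)\to\Phi_tu_0(z)$ locally uniformly in $(t,z)\in\R\times\CC$.
        \item The densities $\overline D_q(u(t))$ and $\underline D_q(u(t))$, $q=2,4$, do not depend on $t$.
    \end{enumerate}
\end{theorem}

Existence follows from \eqref{eq:polyX} by approximation with bounded data. The exponent $2$ enters through uniqueness. By \eqref{eq:pointwise}, the coefficients in the equation for the difference of two $X_2$-solutions grow at most linearly. This is just what an iteration in a scale of exponentially weighted norms, as in Ovsyannikov's theorem \cite{Ovs}, can tolerate.

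\begin{lemma}\label{lem:unique}
    Two $X_2$-solutions on $[0,T]$ with the same datum are equal.
\end{lemma}
\begin{proof}
    Call the solutions $u$ and $v$. By \eqref{eq:pointwise} there is $b>0$ with $|u|^2+|v|^2\le b\jb z$ on $[0,T]\times\CC$. From \eqref{eq:integral},
    \[
        |u-v|(t,z)\le2b\int_0^t\!\!\int g(z-w)\jb w\,|u-v|(t',w)\,dw\,dt' .
    \]
    For $1\le\lambda\le2$ let
    \[
        N_\lambda(t)=\sup_{0\le t'\le t}\ \sup_{z\in\CC}\ e^{-\lambda\jb z}|u-v|(t',z)<\infty .
    \]
    If $1\le\lambda'<\lambda\le2$, then
    \[
        e^{-\lambda\jb z}\jb w\le e^{2|z-w|}\jb we^{-\lambda\jb w}\le\frac{e^{2|z-w|}}{\lambda-\lambda'}\,e^{-\lambda'\jb w}.
    \]
    Hence $N_\lambda(t)\le\frac{Cb}{\lambda-\lambda'}\int_0^tN_{\lambda'}(t')\,dt'$ with an absolute constant $C$. We iterate this $n$ times with $\lambda-\lambda'=1/n$ and obtain
    \[
        N_2(t)\le\frac{(Cbnt)^n}{n!}N_1(T)\le(eCbt)^nN_1(T).
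    \]
    Letting $n\to\infty$ shows that $u=v$ up to time $\min\{T,(2eCb)^{-1}\}$. The bound $b$ is valid on all of $[0,T]$, so finitely many such steps cover the interval.
\end{proof}

\begin{lemma}\label{lem:compact}
    Let $2\le\gamma\le3$, and let $u_n$ be solutions on $\R$ such that
    \[
        \sup_n\sup_{|t|\le T}\|u_n(t)\|_{X_\gamma}<\infty\qquad\text{for every }T.
    \]
    Then a subsequence converges locally uniformly on $\R\times\CC$ to an $X_\gamma$-solution $u$. Along this subsequence, $\|u(t)\|_{X_\gamma}\le\liminf\|u_n(t)\|_{X_\gamma}$.
\end{lemma}
\begin{proof}
    By \eqref{eq:pointwise} we have $|u_n(t,z)|\le C_T\jb z^{\gamma/4}$ for $|t|\le T$. The equation and the identity $u_n=\Pi u_n$ then bound $\partial_tu_n$ and $\nabla u_n$ on compact sets, uniformly in $n$. The Arzel\`a--Ascoli theorem provides a locally uniformly convergent subsequence. Its limit obeys the same pointwise bound and takes values in $\cF$, since locally uniform limits of entire functions are entire. It satisfies \eqref{eq:integral} by dominated convergence. The norm bound follows by passing to the limit on each disc $B_R$.
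\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Let $u_{0,n}=\Pi(\mathbf 1_{B_n}u_0)\in\cF\cap L^\infty$. These functions converge to $\Pi u_0=u_0$ locally uniformly. They satisfy $|u_{0,n}|^4\le8\,g*|u_0|^4$, so for $R\ge1$
    \[
        \int_{B_R}|u_{0,n}|^4\le8\|u_0\|_{X_\gamma}^4\int g(w)(R+|w|)^\gamma\,dw\lesssim\|u_0\|_{X_\gamma}^4R^\gamma .
    \]
    The corresponding solutions are global by Theorem \ref{thm:Lp}. By Theorem \ref{thm:poly}, their $X_\gamma$ norms are bounded by a constant times the right-hand side of \eqref{eq:polyX}, uniformly in $n$. Lemma \ref{lem:compact} now gives a global solution with datum $u_0$ which satisfies \eqref{eq:polyX}.

    From now on $u_0\in X_2$. For (i), let $v$ be an $X_{\gamma'}$-solution on $[0,T]$ with $v(0)=u_0$. In view of Lemma \ref{lem:unique}, it is enough to show that $v$ is an $X_2$-solution. We apply Lemma \ref{lem:circle} to $v$ with the exponent $\gamma'$, with $A=1+\sup_{t\le T}\|v(t)\|_{X_{\gamma'}}^4$, $I=[R,2R]$, and $r$ as in \eqref{eq:choice}. Then $m=AR^{\gamma'-1}$, and $r\le R$ for large $R$. We obtain
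    \[
        \sup_{0\le t\le T}\int_{B_R}|v(t)|^4\le4\|u_0\|_{X_2}^4R^2+O\big(R^{\frac95(\gamma'-1)}\big)\qquad(R\to\infty).
    \]
    So $v$ is an $X_{\gamma''}$-solution with $\gamma''=\max\{2,\frac95(\gamma'-1)\}$. Since
    \[
        \frac94-\frac95(\gamma'-1)=\frac95\Big(\frac94-\gamma'\Big),
    \]
    we reach the exponent $2$ after finitely many repetitions.

    The group property in (ii) follows from (i), because time translates of $X_2$-solutions are $X_2$-solutions. For the continuity statement, \eqref{eq:polyX} and Lemma \ref{lem:compact} show that every subsequence of $(\Phi_tu_{0,n})$ has a further subsequence which converges locally uniformly to an $X_2$-solution with datum $u_0$. By (i) the limit is always $u$, so the whole sequence converges.

    For (iii), fix $T>0$ and $0<\varepsilon\le1$. We apply Lemma \ref{lem:circle} to $u$ with $\gamma=2$, $I=[R,(1+\varepsilon)R]$ and $r$ as in \eqref{eq:choice}. As $R\to\infty$ we have $m=O(R)$ and $r=O(R^{1/5})$. The right-hand sides of \eqref{eq:circlemass} and \eqref{eq:circleenergy} are therefore $O(R^{9/5})$, and
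    \[
        \int_{B_R}|u(T)|^q\le\int_{B_{(1+\varepsilon)R}}|u_0|^q+O(R^{9/5})\qquad(q=2,4).
    \]
    The same inequality holds with $u(T)$ and $u_0$ exchanged. We divide by $\pi R^2$, take the upper or the lower limit as $R\to\infty$, and let $\varepsilon\to0$.
\end{proof}

Part (ii) says that the thermodynamic limit of the dynamics does not depend on how it is taken. All approximations of $u_0$, for instance by decaying or by periodic data, lead to the same solution as long as they are bounded in $X_2$.

\section{Invariant measures on the plane}\label{sec:gibbs}

On a torus, \eqref{eq:LLL} is a finite-dimensional Hamiltonian system. For an integer $N\ge1$ let $L=\sqrt{\pi N}$, let $Q\subset\CC$ be the square $[0,L]^2$, and define
\[
    \cF_N=\{u\in\cF:\tau_Lu=\tau_{iL}u=u\}.
\]
We use the following facts from \cite{AS} and \cite[Section 2]{GST}.

\begin{theorem}[\cite{AS,GST}]\label{thm:torus}
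    The space $\cF_N$ has complex dimension $N$. On locally square integrable functions that are invariant under $\tau_L$ and $\tau_{iL}$, the operator $\Pi$ is the orthogonal projection onto $\cF_N$ with respect to the scalar product of $L^2(Q)$.
\end{theorem}

In orthonormal coordinates $(c_j)$ on $\cF_N$, equation \eqref{eq:LLL} therefore reads $i\dot c_j=\partial_{\bar c_j}\frac12\int_Q|u|^4$. Its flow is the restriction of $\Phi_t$, by uniqueness. It preserves $\int_Q|u|^2$, $\int_Q|u|^4$ and the Lebesgue measure $du$ of $\cF_N$. For fixed $\beta>0$ and $\kappa\in\R$, it thus preserves the Gibbs probability measure
\[
    d\mu_N=Z_N^{-1}\exp\Big(-\int_Q\big(\beta|u|^4+\kappa|u|^2\big)\,dz\Big)\,du .
\]
We regard $\mu_N$ as a measure on the Polish space $\mathcal H$ of all functions $e^{-|z|^2/2}f(z)$ with $f$ entire, equipped with locally uniform convergence. By \eqref{eq:pointwise} and Montel's theorem, the sets $\mathcal K_\lambda=\{u\in X_2:\|u\|_{X_2}^4\le\lambda\}$ are compact in $\mathcal H$. By Theorem \ref{thm:main}, $\Phi_t$ is continuous on each of them.

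In the work of Bourgain on the Schr\"odinger equation \cite{Bourgain}, the invariance of the periodic measures is used to construct the dynamics in infinite volume. Here the dynamics is already available, and it remains to check tightness.

\begin{theorem}\label{thm:gibbs}
    Let $\beta>0$ and $\kappa\in\R$. The sequence $(\mu_N)$ is tight in $\mathcal H$. Every weak limit point $\mu$ satisfies $\mu(X_2)=1$ and is invariant under $\Phi_t$ for all $t\in\R$.
\end{theorem}
\begin{proof}
    In this proof, constants may depend on $\beta$ and $\kappa$. We write $\mathbb E_N$ for the expectation with respect to $\mu_N$. For $\sigma>0$,
    \[
        \int_{\cF_N}\exp\Big(-\int_Q\big(\beta\sigma^4|u|^4+\kappa\sigma^2|u|^2\big)\Big)\,du=\sigma^{-2N}Z_N .
    \]
    Differentiating at $\sigma=1$ gives $\mathbb E_N\int_Q(4\beta|u|^4+2\kappa|u|^2)=2N$. Since $2\kappa|u|^2\ge-2\beta|u|^4-\kappa^2/(2\beta)$ and $|Q|=\pi N$, we conclude that
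    \begin{equation}\label{eq:equipartition}
        \mathbb E_N\int_Q|u|^4\le C|Q| .
    \end{equation}

    We have $\tau_\alpha\tau_{\alpha'}=e^{2i\imag(\bar\alpha\alpha')}\tau_{\alpha'}\tau_\alpha$. So for $\alpha'$ in the grid $\frac LN(\Z+i\Z)$, the map $\tau_{\alpha'}$ commutes with $\tau_L$ and $\tau_{iL}$. It is unitary on $\cF_N$ and preserves $\mu_N$. Every $\alpha\in\CC$ lies within distance $2$ of such a point $\alpha'$, and then $\|\tau_{\alpha'}u\|_{X_2}^4\le9\|\tau_\alpha u\|_{X_2}^4$. Consequently
    \[
        \mu_N\big(\|u\|_{X_2}^4>9\lambda\big)\le\mu_N\big(\|\tau_\alpha u\|_{X_2}^4>\lambda\big)\qquad(\alpha\in\CC,\ \lambda>0).
    \]
    Now $\|\tau_\alpha u\|_{X_2}^4$ is at most $\pi$ times the Hardy--Littlewood maximal function of the periodic function $|u|^4$ at the point $\alpha$. The weak type $(1,1)$ inequality on the torus, whose constant does not depend on $L$ by scaling, gives
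    \[
        \big|\{\alpha\in Q:\|\tau_\alpha u\|_{X_2}^4>\lambda\}\big|\le\frac C\lambda\int_Q|u|^4 .
    \]
    We average over $\alpha\in Q$ and use \eqref{eq:equipartition} to find
    \begin{equation}\label{eq:tight}
        \mu_N(\mathcal H\setminus\mathcal K_\lambda)\le C/\lambda\qquad\text{for all }N\ge1,\ \lambda>0.
    \end{equation}
    Thus $(\mu_N)$ is tight. As $\mathcal K_\lambda$ is closed, every limit point $\mu$ also satisfies \eqref{eq:tight}, and so $\mu(X_2)=1$.

    Let $G\colon\mathcal H\to[-1,1]$ be continuous. By Tietze's theorem there is a continuous function $G_\lambda\colon\mathcal H\to[-1,1]$ which agrees with $G\circ\Phi_t$ on $\mathcal K_\lambda$. By \eqref{eq:tight} and the invariance of $\mu_N$,
    \[
        \Big|\int(G_\lambda-G)\,d\mu_N\Big|\le\frac{2C}\lambda,\qquad
        \Big|\int(G_\lambda-G\circ\Phi_t)\,d\mu\Big|\le\frac{2C}\lambda .
    \]
    We pass to the limit in the first inequality along a subsequence converging to $\mu$, and then let $\lambda\to\infty$. This gives $\int G\circ\Phi_t\,d\mu=\int G\,d\mu$.
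\end{proof}

\end{document}
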